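# Symmetric CR and Lagrangean contact structures without semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregorovič classified the non-flat symmetric parabolic contact structures whose symmetries generate a semisimple group without complex factors. For CR structures of any Levi signature and for Lagrangean contact structures, in all dimensions at least five, we remove every hypothesis on the group. Such a structure is either the contactification of a pseudo-Kähler or para-Kähler symmetric space, or it belongs to an explicit, irredundant list of algebraic models. In the CR case the list consists of tubes over quadrics and hypersurfaces $h(Z,Z)=|P(Z,Z)|$, with $h$ Hermitian and $P$ quadratic.

## 1. Introduction

### Setting

Let $(M,H)$ be a contact manifold of dimension $2n+1$, with $n\ge2$. Let $J$ be an endomorphism of $H$ with $J^2=\pm1$ that is skew for $d\theta|_H$, where $\theta$ is a local contact form. For $J^2=-1$ this is a partially integrable almost **CR structure**. For $J^2=1$ it is a **Lagrangean contact structure**.

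Write $E$ and $F$ for the eigenspaces of $J$ with eigenvalues $i$ and $-i$, respectively $1$ and $-1$. In the CR case we complexify whenever $E$ and $F$ occur, so that $F=\bar E$.

A **symmetry** at $o$ is a germ of an involutive automorphism that fixes $o$ and acts as $-1$ on $H_o$. The structure is **locally symmetric** if near each point there is a smooth family of symmetries $s_y$, one at each point $y$. The Nijenhuis tensor $\Lambda^2H\to H$ is then invariant under $-1$, so it vanishes. The remaining obstruction to flatness is the Chern–Moser tensor. A germ at $o$ is **non-flat** if this tensor is nonzero at $o$.

### Previous results

* Gregorovič [G, Chapter 5] classified these structures when the symmetries generate a semisimple group without complex factors. In [G, §5.6] he conjectured equations for two of his CR families. Alekseevsky and Gorodski [AG] classified the symmetric contact spaces of semisimple groups.
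* For arbitrary groups, Gregorovič and Zalabová obtained structural results. These include fibrations over symmetric spaces [GZ1], uniqueness and automatic smoothness of the symmetries in the non-flat case [GZ2], and homogeneity and compatible metrics in the CR case [GZ3].
* For a *definite* Levi form and isometric symmetries the classification is known, by work of Jiménez–Kowalski [JK], Bieliavsky–Falbel–Gorodski [BFG], Boeckx [B] and Dileo–Lotta [DL].
* In *dimension five*, Doubrov, Medvedev and The [DMT1, DMT2] classified all multiply transitive complex integrable Legendrian contact structures and all multiply transitive CR structures.

### Results

The first theorem splits the problem into two cases.

**Theorem A.** *Consider a non-flat germ of a locally symmetric CR or Lagrangean contact structure.*

1. *There is a contact form preserved by all symmetries, unique up to a constant. Its Tanaka–Webster torsion $\tau$ vanishes either everywhere or nowhere.*
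2. *The germs with $\tau=0$ are exactly the contactifications of pseudo-Kähler, respectively para-Kähler, locally symmetric spaces with nonzero Bochner tensor. Two of them are isomorphic if and only if the bases are locally isomorphic up to a nonzero constant factor in the metric.*

The contactification of $N$ is $N\times\mathbb R$ with contact form $dt+\eta$, where $d\eta$ is the Kähler form, and with $J$ lifted from $N$.

The main results are the next two theorems.

**Theorem B.** *Every non-flat locally symmetric CR germ with $\tau\ne0$ is locally isomorphic to exactly one hypersurface in the following table. Each of these hypersurfaces is non-flat and globally symmetric, and has $\tau\neq0$.*

| Invariants | Equation | Signature of $(\epsilon_j)$ |
|---|---|---|
| $\lambda=t^2,\ t>1$ | $\sum\epsilon_j\lvert Z_j\rvert^2=t\,\lvert\sum\epsilon_jZ_j^2\rvert$ | $(p+2,q)$ |
| $\lambda=1$ | $\sum\epsilon_j(\operatorname{Re}w_j)^2=1$ in $\mathbb C^{n+1}$ | $(p+1,q)$ |
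| $\lambda=t^2,\ 0<t<1$ | $\sum\epsilon_j\lvert Z_j\rvert^2=t\,\lvert\sum\epsilon_jZ_j^2\rvert$ | $(q+1,p+1)$ |
| $\lambda=0,\ 1\le k\le\min(p,q)$ | $2\operatorname{Re}\sum_{j=0}^kU_j\bar V_j+\sum\epsilon_j\lvert Y_j\rvert^2=\lvert\sum_{j=0}^kU_j^2\rvert$ | $(q-k,p-k)$ |
| $\lambda=-t^2,\ t>0,\ p=q$ | $\sum_{j=0}^p(\lvert U_j\rvert^2-\lvert V_j\rvert^2)=2t\,\lvert\sum_{j=0}^pU_jV_j\rvert$ | |

*Here $\epsilon_j=\pm1$, and $(p,q)$ is an ordered pair with $p+q=n$. Up to order it is the Levi signature. Except in the second row, the equation is read in $\mathbb{CP}^{n+1}$, on the set where its right side is nonzero.*

For a Lagrangean contact structure with $\tau\ne0$ we may assume $\tau|_E\ne0$, replacing $J$ by $-J$ if necessary.

**Theorem C.** *Isomorphism classes of non-flat locally symmetric Lagrangean contact germs with $\tau|_E\neq0$ correspond bijectively to triples*
$$b\in\{0,1\},\qquad 0\ne P\in S^2\mathbb R^{n*},\qquad 0\ne Q\in S^2\mathbb R^n,\qquad QP=\lambda\,\mathrm{id}\quad(\lambda\in\mathbb R),$$
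*taken modulo $GL(n,\mathbb R)$ and, when $b=0$, also modulo nonzero multiples of $Q$. One has $b=0$ exactly when $\tau|_F=0$. Each class is realized by one of the globally symmetric models (I), (II) of Section 6.*

Thus the complete invariants in Theorem C are as follows.

| | $\lambda\ne0$ | $\lambda=0$, $\operatorname{rk}P+\operatorname{rk}Q\le n$ |
|---|---|---|
| $b=1$ | $\lambda$ and the signature of $P$ | the signatures of $P$ and $Q$ |
| $b=0$ | the signature of $P$ | the signature of $P$, and that of $Q$ up to order |

**What is new.** To my knowledge, Theorems B and C are the first classifications with no restriction on the group or the signature, in all dimensions $\ge5$. Several of the models are known: the tubes are classical, the structures in rows 1, 3 and 5 occur in [G], and for $n=2$ the hypersurfaces are in [DMT2]. The new content is that the lists are complete and irredundant, together with the families $\lambda=0$ of arbitrary rank. These families have nilpotent torsion. They cannot occur for a semisimple group or a definite Levi form. We also obtain the conjectured equations of [G, §5.6] whenever the structure is non-flat and $\tau\neq0$.

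For CR structures, Theorem A(1) is essentially stated in [GZ3]. The trace argument given there does not use $J$, and Remark 3 shows that $J$ is needed. We therefore give an independent proof.

**Scope.** Theorem A(2) is a reduction and not a list; see [KO] for the classification problem for indefinite symmetric spaces. Contact projective structures are not treated. The remaining types of parabolic contact structures are flat when symmetric [G, §5.1].

### Facts used

**(F1)** [W], [IVZ]. A contact form $\theta$ with Reeb field $\mathbf r$ determines the Tanaka–Webster connection $\nabla$, which preserves $\theta$, $d\theta$, $\mathbf r$ and $J$. Its torsion $\tau X=\nabla_{\mathbf r}X-[\mathbf r,X]$ preserves $H$ and anticommutes with $J$. The Chern–Moser tensor is the trace-free part of the form $d\theta(R^\nabla(x,\xi)x,\xi)$ on $E\times F$. So it vanishes at a point exactly when this polynomial is divisible by $d\theta(x,\xi)$.

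**(F2)** [GZ2, Theorem 1.2, applied to parabolic contact geometries], based on [KT]. At a point where the Chern–Moser tensor is nonzero there is at most one symmetry.

## 2. Presentations

A **presentation** at $o$ is a Lie algebra $\mathfrak k=\mathfrak l\oplus\mathfrak m$ of germs of infinitesimal automorphisms such that:

* $\mathfrak l=[\mathfrak m,\mathfrak m]$;
* some symmetry at $o$ acts on $\mathfrak m$ as $-1$;
* evaluation at $o$ is a bijection $\mathfrak m\to H_o$.

Such an algebra is transitive, because $H$ is contact.

**Lemma 1.** *A non-flat locally symmetric germ has a unique presentation.*

*Proof.* Let $\mathfrak m$ be the space of all germs of infinitesimal automorphisms that are odd under $s_o$. Since $s_o$ acts trivially on $T_oM/H_o$, their values at $o$ lie in $H_o$.

If an infinitesimal automorphism vanishes at $o$, its flow commutes with $s_o$ by (F2), so it is even. Hence $\mathfrak m\to H_o$ is injective.

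Let $c$ be a curve with $c(0)=o$ and $c'(0)=X\in H_o$. The vector field
$$\tfrac12\tfrac{d}{dt}\big|_{t=0}\;s_{c(t)}\circ s_o \tag{1}$$
is an odd infinitesimal automorphism. Differentiating $s_{c(t)}c(t)=c(t)$ shows that its value at $o$ is $X$. So $\mathfrak m\to H_o$ is bijective, and $[\mathfrak m,\mathfrak m]\oplus\mathfrak m$ is a presentation. By (F2), the odd part of any presentation lies in $\mathfrak m$, and hence equals it. ∎

By (1), $\mathfrak k$ is the Lie algebra generated by the symmetries.

Given a presentation, choose a nonzero covector at $o$ annihilating $H_o$. By evaluation it defines $\vartheta\in\mathfrak l^*$. The isotropy algebra is $\mathfrak h=\ker\vartheta$, and
$$\omega(X,Y)=\vartheta([X,Y])$$
is a symplectic form on $\mathfrak m$. We have $\mathfrak m=E\oplus F$, where $E$ and $F$ are Lagrangian and $\mathfrak h$-invariant.

From now on $x,y,z,w$ denote vectors of $E$, and $\xi,\eta,\zeta$ vectors of $F$. For $l\in\mathfrak l$ and $X\in\mathfrak m$ we write $lX=[l,X]$.

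## 3. The invariant contact form

**Proposition 2.** *In every presentation, $\vartheta([\mathfrak l,\mathfrak l])=0$.*

*Proof.* Complexify. Define a character of $\mathfrak l$ and an $\mathfrak l$-invariant two-form on $\mathfrak m$ by
$$\chi(l)=\tfrac1n\operatorname{tr}(\operatorname{ad}l|_{\mathfrak m}),\qquad \rho(X,Y)=\chi([X,Y]).$$
An element $u\in\mathfrak h$ acts on $\mathfrak l/\mathfrak h$ by a scalar and is conformally symplectic on $\mathfrak m$ with the same factor. Taking the trace shows that this scalar is $\chi(u)$. Therefore
$$\vartheta([l,l'])=\chi(l)\vartheta(l')-\chi(l')\vartheta(l), \tag{2}$$
since both sides are skew and agree when $l$ lies in the hyperplane $\mathfrak h$. Consequently
$$\omega(lX,Y)+\omega(X,lY)=\chi(l)\omega(X,Y)-\vartheta(l)\rho(X,Y). \tag{3}$$

By (2) it suffices to show $\chi|_{\mathfrak h}=0$. Suppose this fails. Then $\rho\ne0$. Write $\rho=\omega(N\cdot,\cdot)$. Equation (3) and the invariance of $\rho$ give
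$$[u,N]=\chi(u)N\qquad(u\in\mathfrak h).$$
Hence all powers of $N$ are traceless, and $N$ is nilpotent.

Let $\mathfrak r$ be the radical of $\mathfrak k$. Elements of $[\mathfrak k,\mathfrak r]$ are ad-nilpotent, so
$$\mathfrak r\cap\mathfrak m\subset\ker\rho. \tag{4}$$

*Step 1: $\rho(E,E)=\rho(F,F)=0$.* Choose $T\in\mathfrak l$ with $\vartheta(T)=1$, and put
$$\alpha(x,y)=\omega(Tx,y),\qquad \beta(\xi,\eta)=\omega(T\xi,\eta).$$
By (3), $\rho(x,y)=\alpha(y,x)-\alpha(x,y)$. For $u\in\mathfrak h$ we have $[u,T]\equiv\chi(u)T$ modulo $\mathfrak h$. So (3) also gives
$$\alpha(ux,y)+\alpha(x,uy)=\chi(u)\alpha(x,y)-\omega([u,T]x,y)=0.$$
Thus $\alpha$ is $\mathfrak h$-invariant.

We have $[x,y]\in\mathfrak h$. The $F$-component of the Jacobi identity for $x,y,\xi$ reads
$$[x,y]\xi=\omega(x,\xi)(Ty)_F-\omega(y,\xi)(Tx)_F.$$
Pair this with $z$ and use (3). The result is
$$[x,y]z=\rho(x,y)z+\alpha(y,z)x-\alpha(x,z)y. \tag{5}$$
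The invariance of $\alpha$ now yields
$$0=\alpha([x,y]x,w)+\alpha(x,[x,y]w)=3\rho(x,y)\alpha(x,w).$$
One of the two polynomial factors vanishes identically. In either case $\rho(E,E)=0$, and $\alpha$ is symmetric. The same holds for $F$ and $\beta$.

It follows that $N$ preserves $E$ and $F$, that $N|_E\ne0$, and that $N$ commutes with every $[x,y]$.

*Step 2: $\alpha=\beta=0$.* Suppose $\operatorname{rk}\alpha\ge2$. Generic $x,y$ span an $\alpha$-nondegenerate plane. By (5), this plane is the sum of the eigenlines of $[x,y]|_E$ for two simple nonzero eigenvalues. The nilpotent operator $N$ preserves these lines, so it kills them. Hence $N|_E=0$, a contradiction.

Suppose $\alpha=\phi^2\ne0$. For $0\neq x\in\ker\phi$ and $\phi(y)=1$, the image of $[x,y]|_E$ is $\mathbb Cx$. Hence $Nx=0$, and $\ker N|_E=\ker\phi$. So $\mathfrak m/\ker\rho$ is the sum of the line $E/\ker\phi$ and a line dual to it under $\rho$.

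Since $\phi$ is $\mathfrak h$-invariant, $\mathfrak h$ acts trivially on this quotient. So does $\mathfrak l=\mathfrak h+[\mathfrak h,T]$. Thus $[\mathfrak l,\mathfrak m]\subset\ker\rho$. But $\mathfrak k=[\mathfrak k,\mathfrak k]+\mathfrak r$ gives $\mathfrak m=[\mathfrak l,\mathfrak m]+(\mathfrak r\cap\mathfrak m)$. By (4), $\rho=0$, a contradiction.

So $\alpha=0$, and in the same way $\beta=0$.

*Step 3.* Now $\mathfrak l$ preserves $E$ and $F$. The elements $[x,y]$ and $[\xi,\eta]$ act trivially on $\mathfrak m$, so they are central in $\mathfrak k$. A central field vanishing at $o$ is zero by transitivity. Therefore $\mathfrak k=F\oplus\mathfrak l\oplus E$ is graded in degrees $-1,0,1$.

A fully reducible group of automorphisms preserves some Levi factor [M], so we may choose a graded Levi factor $\mathfrak s$. By (4), $\rho$ is nonzero on $\mathfrak s_1\times\mathfrak s_{-1}$. It is invariant under a Cartan subalgebra of $\mathfrak s$ contained in $\mathfrak s_0$, so it pairs only opposite root spaces. Hence there is an $\mathfrak{sl}_2$-triple
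$$e\in E,\qquad f\in F,\qquad u=[e,f],\qquad c:=\chi(u)\ne0.$$
Since $(\operatorname{ad}e)^3=0$, the eigenvalues of $u$ on $\mathfrak m$ lie in $[-2,2]$. Both endpoints occur, on $e$ and $f$.

The form $\omega'=\omega-c^{-1}\vartheta(u)\rho$ is nondegenerate because $N$ is nilpotent. By (3),
$$\omega'(uX,Y)+\omega'(X,uY)=c\,\omega'(X,Y).$$
So the spectrum of $u$ on $\mathfrak m$ is invariant under $\mu\mapsto c-\mu$. This forces $c=0$, a contradiction. ∎

**Remark 3.** The proposition fails without $J$. Take $\mathfrak k=\mathfrak{sl}_2\ltimes S^3\mathbb R^2$, with standard basis $e,u,f$ and weight vectors $v_{\pm1},v_{\pm3}$. Put
$$\mathfrak m=\operatorname{span}(e,f,v_3,v_{-1}),\quad \mathfrak l=\operatorname{span}(u,v_1,v_{-3}),\quad \mathfrak h=\operatorname{span}(u,v_{-3}).$$
Then $\mathfrak l=[\mathfrak m,\mathfrak m]$ and $\omega$ is nondegenerate, but $[u,v_1]=v_1$.

## 4. Reduction to linear algebra

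A **datum** is a real symplectic space $(V,\omega)$ of dimension $2n$, an element $J\in\mathfrak{sp}(V)$ with $J^2=\pm1$, and a map $R:\Lambda^2V\to\mathfrak{sp}(V)$ such that:

* $R$ satisfies the first Bianchi identity;
* every $R(X,Y)$ annihilates the tensor $R$;
* $R(X,Y)=R^0(X,Y)+\omega(X,Y)A$, where $R^0(X,Y)$ commutes with $J$ and $A$ anticommutes with $J$.

An equivalence of data is a linear isomorphism that preserves $J$ and $R$ and multiplies $\omega$ by a nonzero constant.

Let $\langle x,\xi\rangle$ be any nonzero multiple of $\omega(x,\xi)$, and define
$$B_\xi(x,y)=R^0(x,\xi)y,\qquad S(x,\xi)=\langle B_\xi(x,x),\xi\rangle .$$
Call the datum **non-flat** if $\langle x,\xi\rangle$ does not divide $S$.

**Proposition 4.** *A presentation preserves a contact form, and it defines a datum by $V=\mathfrak m$ and $R(X,Y)Z=[[X,Y],Z]$. One has $A=\tau_o$, and the germ is non-flat if and only if the datum is. This gives a bijection between isomorphism classes of non-flat locally symmetric germs and equivalence classes of non-flat data.*

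*Proof.* By Proposition 2, $\mathfrak l$ preserves $\omega$, and $\mathfrak h$ acts trivially on $T_oM/H_o$. So the chosen covector extends uniquely to a $\mathfrak k$-invariant contact form $\theta$. By uniqueness, the symmetry preserves $\theta$. Its $+1$-eigenspace at $o$ is then spanned by $\mathbf r(o)$, so $l(o)=\vartheta(l)\mathbf r(o)$ for $l\in\mathfrak l$. The first two axioms of a datum follow from the Jacobi identity.

For $U\in\mathfrak k$ consider the Nomizu operator $\Lambda_U=\mathcal L_U-\nabla_U$ on $H_o$. It commutes with $J$. Since $U$ preserves $\nabla$,
$$R^\nabla(X,Y)=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]}.$$
For $X\in\mathfrak m$, the symmetry gives $\Lambda_X=-\Lambda_X$, so $\Lambda_X=0$. Since $[\mathbf r,\mathfrak m]=0$, for $l\in\mathfrak l$ we have
$$\operatorname{ad}l|_{\mathfrak m}=\Lambda_l+\vartheta(l)\tau_o.$$
This proves the third axiom, with $A=\tau_o$ and $R^0=-R^\nabla$. The statement about flatness follows from (F1).

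An element of $\mathfrak h$ acting trivially on $\mathfrak m$ is central, hence zero. So $l\mapsto(\operatorname{ad}l|_{\mathfrak m},\vartheta(l))$ identifies $\mathfrak l$ with
$$\operatorname{span}\{(R(X,Y),\omega(X,Y))\}\subset\mathfrak{sp}(V)\oplus\mathbb R. \tag{6}$$
The datum therefore determines $(\mathfrak k,\mathfrak h,H_o,J_o)$, and hence the germ.

Conversely, for any datum, (6) is a Lie algebra $\mathfrak l$. The first two axioms make $\mathfrak k=\mathfrak l\oplus V$ a Lie algebra, with $[X,Y]=(R(X,Y),\omega(X,Y))$. By the third axiom, $\mathfrak h=\mathfrak l\cap\mathfrak{sp}(V)$ commutes with $J$. Also, $\mathfrak h$ contains no nonzero ideal of $\mathfrak k$.

The local homogeneous space of $(\mathfrak k,\mathfrak h)$ thus carries an invariant structure $(H,J)$. The involution of $\mathfrak k$ gives a symmetry at the origin, and its translates form a smooth family. So every datum comes from a presentation. The uniqueness in Lemma 1 completes the proof. ∎

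**Proof of Theorem A.** By (F2), the symmetries near $o$ are the translates of $s_o$ by the local group of $\mathfrak k$. So they preserve $\theta$. Conversely, a form preserved by the symmetries is $\mathfrak k$-invariant by (1). Transitivity gives the remaining claims of part 1.

Data with $A=0$ are, up to the sign convention for $R$, exactly the curvature tensors of pseudo-Kähler or para-Kähler locally symmetric spaces with metric $\omega(\cdot,J\cdot)$. The Bochner tensor is the trace-free part of $S$. When $\tau=0$, the tensors $J$ and $d\theta$ descend to the local space of Reeb orbits. This is the symmetric space of $(\mathfrak k,\mathfrak l)$, and $M$ is its contactification. Part 2 now follows from Proposition 4. ∎

## 5. Data with nonzero torsion

Fix a datum. The forms of Section 3 are now the symmetric forms
$$\alpha(x,y)=\omega(Ax,y),\qquad\beta(\xi,\eta)=\omega(A\xi,\eta).$$
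The computation of (5), with $\rho=0$, gives
$$R(x,y)z=\alpha(y,z)x-\alpha(x,z)y,\qquad R(\xi,\eta)\zeta=\beta(\eta,\zeta)\xi-\beta(\xi,\zeta)\eta. \tag{7}$$
In particular $\alpha$ and $\beta$ do not depend on the scale of $\omega$.

The $E$-component of the Bianchi identity for $x,y,\xi$ shows that $B_\xi(x,y)$ is symmetric in $x,y$. Likewise $\langle B_\xi(x,y),\eta\rangle=-\langle y,R^0(x,\xi)\eta\rangle$ is symmetric in $\xi,\eta$. This has three consequences:

* $S$ determines $B$ by polarization;
* $\alpha$, $\beta$, $S$ and the pairing determine the datum;
* exchanging $E$ and $F$ exchanges $\alpha$ and $\beta$ and preserves $S$.

All these tensors are invariant under $\mathfrak h$, which contains every $R(x,y)$ and every $R(\xi,\eta)$. Using the pairing, we regard symmetric forms on $E$ as maps $E\to F$, and those on $F$ as maps $F\to E$.

**Lemma 5.** *Suppose $\alpha\ne0$. A symmetric form $\gamma$ on $E$ that is invariant under all $R(x,y)$ is a multiple of $\alpha$.*

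*Proof.* By (7), the identity $\gamma(R(x,z)z,z)=0$ reads
$$\alpha(z,z)\gamma(x,z)=\gamma(z,z)\alpha(x,z).$$
So the rational function $\gamma(z,z)/\alpha(z,z)$ has zero differential. ∎

**Proposition 6.** *Suppose the datum is non-flat and $P:=\alpha\ne0$. There are unique scalars $\lambda,b$ and a unique symmetric form $Q\neq0$ on $F$ such that*
$$QP=\lambda\,\mathrm{id},\qquad \beta=bQ,\qquad S(x,\xi)=P(x,x)Q(\xi,\xi)-2\lambda\langle x,\xi\rangle^2. \tag{8}$$
*Conversely, a datum satisfying (8) with $P,Q\neq0$ is non-flat.*

*Proof.* Since $n\ge2$, the polynomial $\langle x,\xi\rangle$ is irreducible. So it divides no nonzero product $P(x,x)Q(\xi,\xi)$. This proves uniqueness and the last sentence.

For existence, choose $X_0,Y_0$ with $\omega(X_0,Y_0)=1$. Then $R^0(x,\xi)-\omega(x,\xi)R^0(X_0,Y_0)$ lies in $\mathfrak h$, so it annihilates $P$. Hence
$$P(B_\xi(x,y),z)+P(y,B_\xi(x,z))=\langle x,\xi\rangle\gamma(y,z) \tag{9}$$
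for some symmetric form $\gamma$. All the other tensors in (9) are $\mathfrak h$-invariant, so $\gamma$ is too. By Lemma 5, $\gamma=-2\lambda P$ for some scalar $\lambda$.

Add (9) for $(x,y,z)$ and for $(y,x,z)$, subtract it for $(z,x,y)$, and set $y=x$. This gives
$$P(B_\xi(x,x),z)=\lambda\big(\langle z,\xi\rangle P(x,x)-2\langle x,\xi\rangle P(x,z)\big). \tag{10}$$

*Suppose $P$ is nondegenerate.* Put $Q=\lambda P^{-1}$. Then (10) says
$$B_\xi(x,x)=P(x,x)Q\xi-2\lambda\langle x,\xi\rangle x, \tag{11}$$
which is equivalent to the formula for $S$ in (8). Non-flatness forces $\lambda\ne0$. Lemma 5, applied to $\beta(Px,Py)$, shows that $\beta$ is a multiple of $P^{-1}$. This proves (8).

*Suppose $P$ is degenerate.* Taking $0\neq z\in\ker P$ in (10) gives $\lambda=0$. Then (10) shows that $B$ takes values in $\ker P$. Identify $F^*$ with $E$. The symmetry in $\xi,\eta$ gives
$$S\in S^2E^*\otimes S^2(\ker P).$$
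By (7), every $R(x,y)$ kills $\ker P$. So the components of $S$ with respect to a basis of $S^2(\ker P)$ are invariant under all $R(x,y)$. By Lemma 5, $S=P\otimes Q$ with $Q\in S^2(\ker P)$. Thus $QP=0$, and $Q\ne0$ by non-flatness.

If $\beta=0$, take $b=0$. If $\beta\ne0$, apply the same arguments with $E$ and $F$ exchanged. The form $\beta$ is degenerate, since otherwise $P$ would be a multiple of $\beta^{-1}$. Hence $S=P'\otimes\beta$ for some $P'$. Comparing with $S=P\otimes Q\ne0$ shows that $\beta$ is a multiple of $Q$. ∎

Multiplying the pairing by $c$ has the effect
$$(P,Q,\lambda,b)\longmapsto(P,\ cQ,\ \lambda/c,\ b/c), \tag{12}$$
where $P$ and $Q$ are regarded as forms.

### The Lagrangean contact case

If $b\ne0$, exactly one pairing has $b=1$. If $b=0$, the pairing remains free, and changing it rescales $Q$ as an element of $S^2E$. So the equivalence classes of non-flat data with $\alpha\neq0$ inject into the set described in Theorem C.

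The table following that theorem comes from Sylvester's law of inertia, because either $Q=\lambda P^{-1}$ or $Q\in S^2(\ker P)$.

### The CR case

Here $\beta=\bar\alpha$, so $A\ne0$ implies $P\neq0$ and $b\ne0$. Start with a pairing for which $h(x,y)=\langle x,\bar y\rangle$ is Hermitian. Define an antilinear map $C\ne0$ by
$$P(x,y)=h(x,Cy).$$
Then $C^2=\beta P=b\lambda$. This scalar commutes with $C$, so it is real. Moreover
$$S(x,\bar x)=b^{-1}\big(|P(x,x)|^2-2b\lambda\,h(x,x)^2\big).$$
The left side is real because $R$ is real, and it is not identically zero. So $b$ is real. By (12), exactly one Hermitian pairing has $b=1$.

The class of the datum therefore determines, and is determined by, the isomorphism class of the triple $(E,h,C)$. Here $C\neq0$, the form $h(x,Cy)$ is symmetric, and $C^2=\lambda\in\mathbb R$. Let $(p,q)$ be the signature of $h$. Such triples are classified as follows.

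* **$\lambda=t^2$, $t>0$.** The map $C/t$ is a real structure, and $h$ is real on its fixed space. The normal form is $h=\sum\epsilon_j|Z_j|^2$, $P=t\sum\epsilon_jZ_j^2$.
* **$\lambda=-t^2$, $t>0$.** The map $C/t$ is a quaternionic structure, and $(h,P)$ amounts to a nondegenerate quaternionic skew-Hermitian form. Such a form is unique in each dimension. So $p=q$, and the normal form is $h=\sum(|U_j|^2-|V_j|^2)$, $P=2t\sum U_jV_j$.
* **$\lambda=0$.** The image of $C$ is isotropic, since $h(Cx,Cy)=h(y,C^2x)=0$. Its dimension $k$ therefore satisfies $1\le k\le\min(p,q)$. We can write $P=\sum_j h(\cdot,v_j)^2$ for a basis $(v_j)$ of this image. By Witt's theorem, the normal form is $h=2\operatorname{Re}\sum_{j=1}^k U_j\bar V_j+\sum\epsilon_j|Y_j|^2$, $P=\sum_{j=1}^kU_j^2$.

So the invariants in Theorem B determine the germ. It remains to realize all the invariants in Theorems B and C.

## 6. The models

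The computations in this section hold over $\mathbb R$ and over $\mathbb C$. Let $\hat P$ and $\hat Q$ be symmetric forms on a vector space $W$ and on its dual, with $\hat Q\hat P=\lambda\,\mathrm{id}$. By transposition, also $\hat P\hat Q=\lambda\,\mathrm{id}$. Let $G\subset GL(W)$ be the group preserving both forms, and let $\mathfrak g$ be its Lie algebra.

Both models are submanifolds of $W\times W^*=\{(Z,\Xi)\}$, with
$$H=\ker\langle Z,d\Xi\rangle,\qquad E=H\cap\{d\Xi=0\}.$$
Brackets in the Lie algebra of a group and brackets of the induced vector fields differ by a sign. This sign cancels in the double brackets defining $R$.

### Model (I)

Let $\dim W=n+2$ and $\Delta:=\lambda-ab\ne0$. Put
$$M=\{\langle Z,\Xi\rangle=1,\ \hat P(Z,Z)=b,\ \hat Q(\Xi,\Xi)=a\},\qquad F=H\cap\{dZ=0\}. \tag{I}$$
Only $a=1$ is needed. We keep $a$ so that the construction is symmetric in $W$ and $W^*$.

Fix $(Z,\Xi)\in M$, and set $Z'=\hat Q\Xi$ and $\Xi'=\hat PZ$. Then
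$$\langle Z,\Xi\rangle=1,\quad\langle Z,\Xi'\rangle=b,\quad\langle Z',\Xi\rangle=a,\quad\langle Z',\Xi'\rangle=\lambda. \tag{13}$$
The determinant is $\Delta$. So $W_0=\operatorname{span}(Z,Z')$ and $W_0'=\operatorname{span}(\Xi,\Xi')$ are planes in duality. It follows that the three equations in (I) are independent, that $E$ is the annihilator of $W_0'$, and that $F$ is the annihilator of $W_0$. Up to sign, $d\langle Z,d\Xi\rangle$ restricts to the perfect pairing of $E$ with $F$. Hence (I) is a Lagrangean contact manifold.

The splittings $W=W_0\oplus E$ and $W^*=W_0'\oplus F$ are orthogonal for $\hat P$ and $\hat Q$. So the map equal to $1$ on $W_0$ and $-1$ on $E$ lies in $G$. It is a global symmetry at $(Z,\Xi)$ and depends smoothly on that point.

By (1), each $X\in H$ is the value of an odd element $L_X\in\mathfrak g$. Such an element exchanges $W_0$ and $E$ and intertwines $\hat P$ and $\hat Q$. Together with (13), this forces
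$$L_xZ=x,\qquad L_xZ'=0,\qquad L_xy=-\Delta^{-1}\hat P(x,y)(Z'-aZ),$$
$$L_\xi Z=0,\qquad L_\xi Z'=\hat Q\xi,\qquad L_\xi y=-\Delta^{-1}\langle y,\xi\rangle(\lambda Z-bZ').$$
In particular $L_X$ is unique, so the odd part of $\mathfrak g$ generates a presentation. The $E$-component of $R(X,Y)U$ is $[[L_X,L_Y],L_U]Z$. We find
$$R(x,y)z=L_xL_yz-L_yL_xz=\tfrac a\Delta\big(\hat P(y,z)x-\hat P(x,z)y\big),$$
$$B_\xi(x,x)=2L_xL_\xi x-L_\xi L_xx=\tfrac1\Delta\big(\hat P(x,x)\hat Q\xi-2\lambda\langle x,\xi\rangle x\big).$$
Thus $\alpha=a\hat P/\Delta$, and by symmetry $\beta=b\hat Q/\Delta$.

Now take $a=1$. Divide $\hat P|_E$, $\hat Q|_F$ and the pairing on $E\times F$ by $\Delta$. The datum is then exactly (8), with the same $\lambda$ and $b$.

Every $(P,Q,b)$ with $\lambda\ne b$ arises in this way. Multiply its two forms and its pairing by $\Delta=\lambda-b$. Then add planes $W_0$ and $W_0'$ with the pairing (13), where $a=1$, and set
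$$\hat PZ=\Xi',\quad \hat PZ'=\lambda\Xi,\quad \hat Q\Xi=Z',\quad \hat Q\Xi'=\lambda Z.$$
These maps are symmetric and satisfy $\hat Q\hat P=\lambda$.

### Model (II)

Let $\dim W=n+1$, and put
$$M=\{\hat P(Z,Z)=-1\},\qquad F=H\cap\{dZ+\hat Q\,d\Xi=0\}. \tag{II}$$
The group $G\ltimes W^*$ acts by automorphisms, with $W^*$ translating $\Xi$. So it suffices to work at a point $(Z,0)$.

At this point $E=\ker(\hat PZ)$ and $F=\{(-\hat Q\xi,\xi):\langle Z,\xi\rangle=0\}$. We identify $F$ with the annihilator of $Z$. The two spaces are Lagrangian and perfectly paired. Write $P=\hat P|_E$ and $Q=\hat Q|_F$.

Since $\hat Q\hat PZ=\lambda Z$, the map equal to $1$ on $Z$ and $-1$ on $E$ lies in $G$. It is a global symmetry. The odd part of $\mathfrak g\ltimes W^*$ is spanned by the translations $t_\xi$ and the maps $L_x$ given by
$$L_xZ=x,\qquad L_xy=P(x,y)Z.$$
As before, $L_x\in\mathfrak g$ by (1). The element with value $\xi\in F$ is $\tilde\xi=t_\xi-L_{Q\xi}$. Direct computation gives
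$$[[L_x,L_y],L_z]=L_{P(y,z)x-P(x,z)y},\qquad [[L_x,t_\xi],L_y]=-\langle x,\xi\rangle\,t_{Py}.$$
The first formula shows $\alpha=P$. Since $t_{Px}=\widetilde{Px}+\lambda L_x$, the $E$-component of $[[L_x,\tilde\xi],L_x]$ is
$$-\lambda\langle x,\xi\rangle x-\big(\lambda\langle x,\xi\rangle x-P(x,x)Q\xi\big).$$
This is (11).

Finally, $R(\xi,\eta)x$ lies in $E$, so it can be read from the $\mathfrak g$-component of $[[\tilde\xi,\tilde\eta],L_x]$. It equals $\lambda(\langle x,\eta\rangle Q\xi-\langle x,\xi\rangle Q\eta)$. Comparing with the transpose of (7) gives $\beta=\lambda Q$.

So the datum is (8) with $b=\lambda$. Every $(P,Q)$ occurs: take $\hat P=(-1)\oplus P$ and $\hat Q=(-\lambda)\oplus Q$.

Models (I) and (II) realize all the triples. With Propositions 4 and 6, this **proves Theorem C**. ∎

### The CR models

Let $(E,h,C)$ be a triple as in Section 5, with $\lambda\ne1$. Carry out the construction of (I) over $\mathbb C$, with $a=b=1$. Extend the conjugation $E\to F$ by $Z\mapsto\Xi$ and $Z'\mapsto\Xi'$. This gives a triple $(W,\hat h,\hat C)$ of the same kind, with $\hat C^2=\lambda$. The real points of (I) form the CR manifold
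$$\{Z\in W:\ \hat h(Z,Z)=1=\hat P(Z,Z)\}.$$
The symmetries at real points preserve this manifold, and its complexified datum is the one computed above. It double covers the hypersurface
$$\hat h(Z,Z)=|\hat P(Z,Z)|\ne0\quad\text{in }\mathbb P(W),$$
and the symmetries descend.

On $W_0$ the form $\hat h$ has matrix $\begin{pmatrix}1&1\\1&\lambda\end{pmatrix}$, and on $E$ it equals $(\lambda-1)h$. So its signature is $(p+2,q)$ for $\lambda>1$ and $(q+1,p+1)$ for $\lambda<1$. If $\lambda=0$, then $\hat C$ has rank $k+1$. These relations hold at every point of the hypersurface, so the invariants are the same everywhere on it. The normal forms of Section 5, applied to $W$, give rows 1, 3, 4 and 5 of the table.

For $\lambda=1$, let $g$ be a real symmetric form of signature $(p+1,q)$, and consider the tube $g(w+\bar w,w+\bar w)=1$. Up to scaling this is row 2. Complexify by treating $\bar w$ as an independent variable $w'$, and set
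$$Z=w+w',\qquad \Xi=gw',\qquad \hat P=-g,\qquad\hat Q=-g^{-1}.$$
This is model (II) with $\lambda=b=1$. Its symmetries at real points are affine reflections preserving the tube. The pairing is $g(x,\bar y)$ on $Z^\perp$, which has signature $(p,q)$. This **proves Theorem B**. ∎

## 7. Consequences

**Corollary 7.** *For a non-flat germ with $\tau\ne0$, the algebra $\mathfrak k$ generated by the symmetries is semisimple if and only if $\lambda\notin\{0,b\}$. In that case it is a real form of $\mathfrak{so}(n+2,\mathbb C)$.*

*In Levi signature $\{p,q\}$, the number of such CR germs with non-semisimple $\mathfrak k$ is $2+2\min(p,q)$ if $p\ne q$, and $1+p$ if $p=q$.*

*Proof.* If $\lambda\notin\{0,b\}$, then in model (I) we have $\mathfrak g=\mathfrak{so}(\hat P)$. This algebra is generated by its odd part $W_0\wedge E$.

If $\lambda=b$, the translations in model (II) give a nonzero abelian ideal of $\mathfrak k$.

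If $\lambda=0\ne b$, consider the elements of $\mathfrak g$ that map $W$ into $\ker\hat P$ and kill $\ker\hat P$. They form an abelian ideal. It contains $L_x$ for every $x\in\ker P$, and $\ker P\neq0$.

The count comes from rows 2 and 4 of Theorem B. ∎

For $n=2$, row 4 contains one hypersurface. After a linear change it is locally $\operatorname{Im}(w+\bar z_1z_2)=|z_1|$. This is one of the hypersurfaces of Winkelmann type in [DMT2].

**Corollary 8.** *Every non-flat invariant symmetric CR structure with $\tau\ne0$ in the families of [G, §5.4] on $O(p+2,q)/O(p,q)$ and $O(p+1,q+1)/O(p,q)$ is locally given, as conjectured in [G, §5.6], by*
$$1+\sum_{j\le p}|z_j|^2-\sum_{j>p}|z_j|^2\pm|w|^2=t\,\Big|1+\sum_{j\le p}z_j^2-\sum_{j>p}z_j^2\pm w^2\Big|$$
*for a real $t$ with $t^2=\lambda$. The upper sign belongs to the first family.*

*Proof.* Here $\mathfrak k$ is $\mathfrak{so}(p+2,q)$ or $\mathfrak{so}(p+1,q+1)$, and $E\cong\mathbb C\otimes\mathbb R^{p,q}$ as an $O(p,q)$-module. The invariant antilinear map $C\ne0$ is a multiple of complex conjugation, so $\lambda>0$. Corollary 7 gives $\lambda\ne1$.

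The germ therefore lies in row 1 or row 3 of Theorem B. In those rows $\mathfrak k$ is the orthogonal algebra of $(\epsilon_j)$. So $\mathfrak k$ determines the signature of $(\epsilon_j)$ up to an overall sign, which we absorb into $t$. Passing to an affine chart gives the equation. ∎
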